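\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\CM}{CM_n(\mathbf{d})}
\newcommand{\CCM}{\overline{CM}_n(\mathbf{d})}

\title{A short proof of scale-free failure behavior\\ in a connected configuration model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sloothaak and Federico introduced a critical cascading failure mechanism on a connected configuration model with $m$ edges. They showed that a disturbance of strength $\theta$ causes at least $k$ edge failures with probability asymptotic to $2\theta/\sqrt{2\pi k}$, provided $1\ll k\ll m^{1-\delta}$. We give a short, elementary proof, valid for all $1\ll k\ll m$. It rests on two facts about the number of overloaded edges, both true on every connected graph. This number is dominated by a critical Poisson random walk, and its mean nearly equals that of the walk if the giant component keeps nearly all edges. No information on the shapes of the small components, or on first passage over moving boundaries, is needed. The same tail follows for all graphs that are robust under random edge removal.
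\end{abstract}

\section{Introduction}
In a loaded network, the failure of one edge raises the load on the others, and a small disturbance may grow into a large cascade. At critical loading, the size of the cascade often has a power-law tail. Dobson, Carreras and Newman~\cite{DCN04,DCN05} explained this by a Poisson branching process approximation, in a model where all lines receive the same load. Lef\`evre~\cite{Lef06} and Gathy and Lef\`evre~\cite{GL09} related that model to epidemics, and Sloothaak, Borst and Zwart~\cite{SBZ16} found its tail for thresholds that grow with the network.

The problem is harder when failures can break the network apart and the load depends on the sizes of the pieces. Sloothaak and Federico~\cite{SF23} introduced such a mechanism and proved that the power law persists on the connected configuration model. Their proof, the only earlier one known to us, classifies the small components created by percolation and derives large deviation bounds for them. It then analyzes the first passage of a random walk bridge over a random moving boundary. In this paper we avoid these steps by counting the edges that are overloaded but have not yet failed.

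\subsection{Model description}
Fix $\theta>0$, and let $G$ be a connected graph with $m\ge 2\theta$ edges. Loops and multiple edges are allowed. We identify a component $C$ with its set of edges, so $|C|$ counts edges. The edges have independent \emph{surplus capacities} $U_e$, uniform on $[0,1]$. The \emph{weakest} edge of a component is the one of smallest capacity.

Each component carries a \emph{load}, and $G$ starts with load $\theta/m$. An edge is \emph{overloaded} if its capacity is below the load of its component. If a component $C$ with load $\ell$ has an overloaded edge, then its weakest edge fails and is removed, and each component of what remains of $C$ gets the load
\begin{equation}\label{eq:load}
\ell+\frac{1-\ell}{|C|}.
\end{equation}
Here $|C|$ is the size before the removal. This is recursion~(1) of~\cite{SF23}, with the failure order of~\cite[Section~2.1]{SF23}. The cascade ends when no overloaded edge is left, and the \emph{failure size} $A_G$ is the number of edges that have failed.

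Different components do not interact, so $A_G$ does not depend on the order in which they are served. We always serve the largest component that has an overloaded edge, breaking ties by a fixed labeling of the edges.

In the configuration model $\CM$, vertex $v\in[n]$ has $d_v$ half-edges, and the $2m=\sum_v d_v$ half-edges are paired uniformly at random. Let $n_j$ be the number of vertices of degree $j$, and $D_n$ the degree of a uniform vertex.

\begin{condition}[Regularity conditions]\label{con:reg}
We have $n_0=n_1=0$. As $n\to\infty$, the degree $D_n$ converges in distribution, $n_2/n\to p_2\in[0,1)$, and $\E[D_n]\to d<\infty$.
\end{condition}

In~\cite{SF23} it is also assumed that $p_2>0$ and that all degrees are below $n^{1/4-\varepsilon}$. We need neither. Under Condition~\ref{con:reg}, Federico and van der Hofstad~\cite[Theorem~2.2]{FH17} proved that
\begin{equation}\label{eq:conn}
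\Prob(\CM\text{ is connected})\to(1-2p_2/d)^{1/2}>0.
\end{equation}
We write $\CCM$ for the model conditioned to be connected, and $A_{n,\mathbf d}$ for its failure size.

\subsection{Notation}
Limits are taken as $m\to\infty$ unless indicated otherwise. We write $a\ll b$ for $a=o(b)$, and $a\sim b$ for $a/b\to1$. Binomial and Poisson laws are denoted by $\Bin(r,p)$ and $\Poi(\lambda)$. The letter $m$ always refers to the number of edges before any removal. A component with more than $m/2$ edges is called the \emph{giant}. There is at most one.

\subsection{Main result}
The following theorem contains the main theorem of~\cite{SF23}, which covers $1\ll k\ll m^{1-\delta}$ for fixed $\delta\in(0,1)$.

\begin{theorem}\label{thm:main}
Assume Condition~\ref{con:reg}, and let $k=k_m$ be integers with $1\ll k\ll m$. Then
\[
\Prob(A_{n,\mathbf d}\ge k)\sim\frac{2\theta}{\sqrt{2\pi}}\,k^{-1/2}.
\]
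\end{theorem}

The reason is that, under~\eqref{eq:load}, a failure in a component of size $N$ overloads each edge there that is not yet overloaded with probability exactly $1/N$. This holds whatever the current load is, so we never have to estimate the load.

We take two ideas from~\cite{SF23}: by symmetry, failures behave like uniform edge removals, and a lower bound needs only the failures in the giant. Comparing an exploration with a dominating random walk is a standard device for critical random graphs; see Nachmias and Peres~\cite{NP10}. What we add is that the Poisson approximation of~\cite{DCN04} is a true domination however the network splits, and that an exact first moment in the giant shows it to be sharp. Beyond textbook facts, the proof uses only~\eqref{eq:conn} and the classical hitting time theorem, stated in Section~\ref{sec:walk}.

\subsection{Outline}
Section~\ref{sec:strategy} states the ingredients of the proof. Section~\ref{sec:dis} proves the one that concerns the configuration model. Section~\ref{sec:cascade} proves the others and deduces Theorem~\ref{thm:main}. Section~\ref{sec:univ} treats other graphs.

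\section{Proof strategy for Theorem~\ref{thm:main}}\label{sec:strategy}

\subsection{Disintegration through removals from the giant}
The \emph{removal process} starts from $G$ and repeatedly deletes a uniformly chosen edge of the current giant. It involves no loads or capacities. Let $N_k$ be the size of the giant after $k$ deletions, with $N_k=0$ if the giant has disappeared by then. We need just one property of the configuration model, and no rate of convergence.

\begin{proposition}\label{prop:giant}
If $G=\CCM$ satisfies Condition~\ref{con:reg} and $1\le k\ll m$, then $\E[N_k]/m\to1$.
\end{proposition}

\subsection{Relation of the failure process and a random walk}
Let $Q_i$ be the number of overloaded edges present after $i$ failures and the load increases they cause. Put $Q_i=0$ for $i\ge A_G$, so that
\begin{equation}\label{eq:AQ}
\{A_G>k\}=\{Q_k>0\}.
\end{equation}
Let $\mu=-m\log(1-\theta/m)$. Then $\theta<\mu\le2\theta$ and $\mu\to\theta$. Take independent random variables $S_0$ with law $\Poi(\mu)$ and $X_1,X_2,\dots$ with law $\Poi(1)$. Define a random walk absorbed at zero by
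\[
S_{i+1}=\begin{cases}S_i-1+X_{i+1}&\text{if }S_i>0,\\ 0&\text{if }S_i=0.\end{cases}
\]
It is a martingale, so $\E[S_k]=\mu$ for all $k$.

\begin{proposition}\label{prop:dom}
For every connected $G$, there is a coupling in which $Q_i\le S_i$ for all $i\ge0$.
\end{proposition}

\begin{proposition}\label{prop:mean}
For every connected $G$ and $k\ge0$, we have $\E[Q_k]\ge\theta\,\E[N_k]/m$.
\end{proposition}

\begin{lemma}\label{lem:walk}
Uniformly in $\mu\in[\theta,2\theta]$, we have $\Prob(S_k>0)\sim 2\mu/\sqrt{2\pi k}$ as $k\to\infty$. Moreover, there is a constant $K=K(\theta)$ such that $\Prob(S_k=x)\le K/k$ for all $k,x\ge1$.
\end{lemma}

Proposition~\ref{prop:dom} and Lemma~\ref{lem:walk} give the upper bound in Theorem~\ref{thm:main}. For the lower bound, Propositions~\ref{prop:giant} and~\ref{prop:mean} show that the nonnegative difference $S_k-Q_k$ has mean $o(1)$. A surviving walk is typically at height of order $\sqrt k$. So, by Markov's inequality, the walk is alive at time $k$ and the cascade is not with probability only $o(k^{-1/2})$.

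\section{Disintegration of the network}\label{sec:dis}
We show that the giant withstands even the worst choice of $k$ deletions. The method is a first moment count of cuts, as used by Bollob\'as~\cite{Bol88} for random regular graphs. Similar stability results for other random graphs appear in~\cite{LM01,BJR07}.

\begin{proof}[Proof of Proposition~\ref{prop:giant}]
Fix $\varepsilon\in(0,1/3)$ and put $r=m-k$. Call a graph \emph{fragile} if some $k$ edges can be deleted so that all components have fewer than $(1-\varepsilon)r$ edges. For large $m$ we have $(1-\varepsilon)r>m/2$, and then $N_k\ge(1-\varepsilon)r$ on every connected graph that is not fragile. Since $\varepsilon$ is arbitrary, it suffices by~\eqref{eq:conn} to show that $\Prob(\CM\text{ is fragile})\to0$.

Fix a set $H$ of $2k$ half-edges, condition on their being paired among themselves, and delete these $k$ edges. The other $2r$ half-edges are paired uniformly. Let $d'_v$ be the number of them at $v$, and write $d'(W)=\sum_{v\in W}d'_v$. Call $W\subseteq[n]$ \emph{closed} if its $d'(W)$ half-edges are paired among themselves.

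Suppose all components have fewer than $(1-\varepsilon)r$ edges. Then some closed $W$ has $d'(W)=2a$ with $\varepsilon r\le a\le(1-\varepsilon)r$. Indeed, take a component with at least $\varepsilon r$ edges if there is one. Otherwise, add components one by one until their total size first reaches $\varepsilon r$; it is then below $2\varepsilon r$.

Fix an integer $a$ in this range and put $p=a/r$. A given $W$ with $d'(W)=2a$ is closed with probability
\[
\frac{(2a-1)!!\,(2r-2a-1)!!}{(2r-1)!!}=\binom ra\Big/\binom{2r}{2a}\le\binom ra^{-1}\le(r+1)\,p^a(1-p)^{r-a}.
\]
We used $\binom{2r}{2a}\ge\binom ra^2$, and that $a$ is the most likely of the $r+1$ values of $\Bin(r,p)$. Furthermore,
\[
\sum_{W:\,d'(W)=2a}p^a(1-p)^{r-a}\le\sum_{W\subseteq[n]}p^{d'(W)/2}(1-p)^{d'([n]\setminus W)/2}=\prod_{v\in[n]}\Big(p^{d'_v/2}+(1-p)^{d'_v/2}\Big).
\]
At most $2k$ vertices meet $H$, and each contributes a factor at most $2$. Every other vertex has $d'_v=d_v\ge2$. Its factor is $1$ if $d_v=2$, and at most $\max(p,1-p)^{1/2}\le(1-\varepsilon)^{1/2}$ if $d_v\ge3$. A union bound over $H$, $a$ and $W$ gives
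\[
\Prob(\CM\text{ is fragile})\le\binom{2m}{2k}(r+1)^2\,4^k\,(1-\varepsilon)^{(n-n_2-2k)/2}=e^{o(n)}(1-\varepsilon)^{(1-p_2)n/2},
\]
because $k\ll m$ and $m\sim dn/2$. As $p_2<1$, this tends to zero.
\end{proof}

\section{Cascading failure process}\label{sec:cascade}
In Sections~\ref{sec:dom} and~\ref{sec:mean}, $G$ is an arbitrary fixed connected graph.

\subsection{Random walk formulation}\label{sec:dom}
Reveal the capacity of an edge at the moment it becomes overloaded. Let $\F_i$ be the information revealed up to and including the load increase caused by the $i$th failure. It determines all current loads and the next edge to fail. About an edge that is not overloaded, it records only that the capacity is at least the current load $\ell$ of its component. Given $\F_i$, such capacities are therefore independent, each uniform on its interval $[\ell,1]$.

Suppose that failure $i+1$ takes place in a component with $N$ edges, of which $q\ge1$ are overloaded. The increase~\eqref{eq:load} covers a fraction $1/N$ of $[\ell,1]$. So, given $\F_i$,
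\begin{equation}\label{eq:bin}
\text{the number $\xi_{i+1}$ of newly overloaded edges has law }\Bin(N-q,1/N).
\end{equation}
Overloaded edges stay overloaded until they fail. Hence $Q_{i+1}=Q_i-1+\xi_{i+1}$ whenever $Q_i>0$.

\begin{proof}[Proof of Proposition~\ref{prop:dom}]
If $Y$ has law $\Poi(-\log(1-p))$, then $\min(Y,1)$ is Bernoulli with parameter $p$. By summing independent copies, $\Bin(r,p)$ is stochastically dominated by $\Poi(-r\log(1-p))$. In particular $Q_0$, which has law $\Bin(m,\theta/m)$, is dominated by $\Poi(\mu)$. The law in~\eqref{eq:bin} is dominated by $\Poi(1)$. This is trivial for $N=1$, and for $N\ge2$ it follows from
\[
-(N-q)\log\Big(1-\frac1N\Big)\le(N-1)\log\Big(1+\frac1{N-1}\Big)\le1.
\]
Put $\xi_{i+1}=0$ if $Q_i=0$. Using fresh randomness at each step, we can thus choose $S_0\ge Q_0$ with law $\Poi(\mu)$, and then successively $X_{i+1}\ge\xi_{i+1}$ with conditional law $\Poi(1)$ given $\F_i$ and $S_0,X_1,\dots,X_i$. The variables $S_0,X_1,X_2,\dots$ are then independent, and $Q_i\le S_i$ follows by induction on $i$.
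\end{proof}

\subsection{Overloaded edges in the giant}\label{sec:mean}
The key point is that a failure does not change the expected \emph{fraction} of overloaded edges. By symmetry, neither does passing to the largest piece.

\begin{proof}[Proof of Proposition~\ref{prop:mean}]
Put $C_0=G$. Call a sequence of edges $\gamma=(e_1,\dots,e_i)$ \emph{admissible} if, for each $1\le j\le i$, the edge $e_j$ lies in $C_{j-1}$ and its deletion leaves a giant $C_j\subseteq C_{j-1}\setminus\{e_j\}$. The removal process begins with $\gamma$ with probability
\[
w(\gamma)=\prod_{j=0}^{i-1}\frac1{|C_j|}.
\]
The sequence $\gamma$ also determines the numbers $\ell_0=\theta/m$ and $\ell_{j+1}=\ell_j+(1-\ell_j)/|C_j|$ for $0\le j\le i$. Since the giant is served first, the event that the cascade begins with the failures $e_1,\dots,e_i$ is
\[
B_\gamma=\Big\{U_{e_j}=\min_{e\in C_{j-1}}U_e<\ell_{j-1}\text{ for }j=1,\dots,i\Big\}.
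\]
This event is in $\F_i$, and it is invariant under permuting the capacities within $C_i$. We claim that
\begin{equation}\label{eq:exact}
\Prob(B_\gamma,\ U_e<\ell_i)=\frac\theta m\,w(\gamma)\qquad\text{for every }e\in C_i.
\end{equation}

For $i=0$ this says $\Prob(U_e<\theta/m)=\theta/m$. Assume~\eqref{eq:exact} for a sequence $\gamma$ that has an admissible extension, so that $N=|C_i|\ge2$. On $B_\gamma$, let $q$ be the number of overloaded edges in $C_i$ after the $i$th failure. If $q\ge1$, the weakest edge of $C_i$ fails next, and we let $q'$ count the other edges of $C_i$ that are overloaded afterwards. If $q=0$, put $q'=0$. By~\eqref{eq:bin}, for $q\ge1$,
\[
\E[q'\mid\F_i]=q-1+\frac{N-q}N=\frac{N-1}N\,q,
\]
and the two outer expressions also agree for $q=0$. The induction hypothesis gives $\E[q;B_\gamma]=N\theta w(\gamma)/m$. Therefore
\[
(N-1)\frac\theta m\,w(\gamma)=\E[q';B_\gamma]=\sum_{\substack{f,e\in C_i\\ f\ne e}}\Prob\Big(B_\gamma,\ U_f=\min_{g\in C_i}U_g<\ell_i,\ U_e<\ell_{i+1}\Big).
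\]
The number $\ell_{i+1}$ does not depend on $f$. By permutation invariance, the $N(N-1)$ terms are thus equal, and each is $\theta w(\gamma)/(mN)$. This is~\eqref{eq:exact} for every admissible extension $(e_1,\dots,e_i,f)$, which proves the claim.

The events $B_\gamma$ for admissible $\gamma$ of length $k$ are disjoint. On $B_\gamma$, every $e\in C_k$ with $U_e<\ell_k$ is counted by $Q_k$. Summing~\eqref{eq:exact} over $\gamma$ and $e$ gives
\[
\E[Q_k]\ge\frac\theta m\sum_\gamma w(\gamma)\,|C_k|=\frac\theta m\,\E[N_k].\qedhere
\]
\end{proof}

\subsection{Behavior of the Poisson walk}\label{sec:walk}
The hitting time theorem (see~\cite{HK08} for an elementary proof) concerns a random walk that starts at an integer $a\ge1$ and has i.i.d.\ integer steps that are at least $-1$. It states that the probability of first hitting $0$ at time $j$ is $a/j$ times the probability that the unstopped walk is at $0$ at time $j$. The first computation below is classical, and yields the generalized Poisson law that appears in~\cite{DCN04,DCN05}.

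\begin{proof}[Proof of Lemma~\ref{lem:walk}]
Let $T=\min\{j\ge0:S_j=0\}$. It is almost surely finite, since the unstopped walk has mean zero and is recurrent on $\mathbb Z$. For $j\ge1$, the hitting time theorem and the binomial theorem give
\[
\Prob(T=j)=\sum_{a=1}^j\frac{e^{-\mu}\mu^a}{a!}\cdot\frac aj\cdot\frac{e^{-j}j^{j-a}}{(j-a)!}=\frac{\mu(\mu+j)^{j-1}e^{-\mu-j}}{j!}.
\]
By Stirling's formula, this is asymptotic to $\mu j^{-3/2}/\sqrt{2\pi}$ as $j\to\infty$, uniformly in $\mu\in[\theta,2\theta]$. Summing over $j>k$ proves the first statement. In particular, $\Prob(S_j>0)\le K/\sqrt{j+1}$ for all $j\ge0$ and some $K=K(\theta)$.

Let $h=\lceil k/2\rceil$. If $S_k=x\ge1$, then $S_{k-h}>0$ and $X_{k-h+1}+\dots+X_k=x+h-S_{k-h}$. This sum is independent of $S_{k-h}$ and has law $\Poi(h)$, whose largest point mass is $e^{-h}h^h/h!\le(2\pi h)^{-1/2}$. Both $h$ and $k-h+1$ are at least $k/2$, so
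\[
\Prob(S_k=x)\le\frac K{\sqrt{k-h+1}}\cdot\frac1{\sqrt{2\pi h}}\le\frac Kk.\qedhere
\]
\end{proof}

\subsection{Proof of main result}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The law of the walk depends on $G$ only through $m$. By conditioning on $G$, Propositions~\ref{prop:dom} and~\ref{prop:mean} therefore also hold for a random connected graph with $m$ edges. They give $Q_k\le S_k$ and
\[
\E[S_k-Q_k]\le\Delta:=\mu-\theta\,\E[N_k]/m,
\]
where $\Delta>0$ because $\mu>\theta$. For every $y>0$, Lemma~\ref{lem:walk} and Markov's inequality yield
\[
\Prob(Q_k=0<S_k)\le\Prob(1\le S_k\le y)+\Prob(S_k-Q_k>y)\le\frac{Ky}k+\frac\Delta y.
\]
Take $y=\sqrt{k\Delta}$ and use~\eqref{eq:AQ}. For every connected graph and every $k\ge1$, we obtain
\begin{equation}\label{eq:general}
0\le\Prob(S_k>0)-\Prob(A_G>k)\le(K+1)\sqrt{\Delta/k}.
\end{equation}
Now let $G=\CCM$ and $1\ll k\ll m$. Since $\mu\to\theta$, Proposition~\ref{prop:giant} shows that $\Delta\to0$. By~\eqref{eq:general} and Lemma~\ref{lem:walk}, $\Prob(A_{n,\mathbf d}>k)\sim2\theta/\sqrt{2\pi k}$. Replacing $k$ by $k-1$ completes the proof.
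\end{proof}

\section{Universality principle}\label{sec:univ}
Sloothaak and Federico~\cite[Section~5]{SF23} conjectured that the same tail occurs on other graphs that keep a giant component under percolation and do not disconnect early. Their simulations suggested that the second requirement might be relaxed. For sublinear thresholds, \eqref{eq:general} gives a sufficient condition that places no restriction on the first disconnection.

\begin{corollary}
Let $G_m$ be connected, possibly random, graphs with $m$ edges, and let $1\ll k\ll m$. Suppose that the size of the largest component left after deleting $2k$ uniformly chosen edges, divided by $m$, tends to $1$ in probability. Then $\Prob(A_{G_m}\ge k)\sim2\theta/\sqrt{2\pi k}$.
\end{corollary}

\begin{proof}
Delete all edges in a uniformly random order. Let $M_j$ be the size of the giant after $j$ deletions, or $0$ if there is none. A deletion that hits the giant is uniform in it, and the other deletions leave it unchanged. So the deletions that hit the giant form the removal process. Let $J$ count those among the first $2k$ deletions that do not hit it. Then
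\[
\E[J]=\sum_{j=0}^{2k-1}\E\Big[1-\frac{M_j}{m-j}\Big]\le2k\,\E\Big[1-\frac{M_{2k}}m\Big]=o(k).
\]
Hence $J\le k$ with probability tending to one, and in that case $N_{k-1}\ge M_{2k}$. Thus $\E[N_{k-1}]/m\to1$. Apply~\eqref{eq:general} and Lemma~\ref{lem:walk} with $k-1$ in place of $k$.
\end{proof}

The range $k\ll m$ cannot be enlarged in general, since for a star the tail has the additional factor $\sqrt{1-k/m}$; see~\cite{SBZ16} and~\cite[Proposition~4.1]{SF23}. We do not address the conjecture of~\cite{SF23} for thresholds of order $m$.

\begin{thebibliography}{99}
\bibitem{Bol88} B.~Bollob\'as. The isoperimetric number of random regular graphs. \emph{European J. Combin.} 9 (1988), 241--244.

\bibitem{BJR07} B.~Bollob\'as, S.~Janson and O.~Riordan. The phase transition in inhomogeneous random graphs. \emph{Random Structures Algorithms} 31 (2007), 3--122.

\bibitem{DCN04} I.~Dobson, B.~A.~Carreras and D.~E.~Newman. A branching process approximation to cascading load-dependent system failure. In \emph{Proc. 37th Hawaii International Conference on System Sciences}, 2004.

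\bibitem{DCN05} I.~Dobson, B.~A.~Carreras and D.~E.~Newman. A loading-dependent model of probabilistic cascading failure. \emph{Probab. Engrg. Inform. Sci.} 19 (2005), 15--32.

\bibitem{FH17} L.~Federico and R.~van der Hofstad. Critical window for connectivity in the configuration model. \emph{Combin. Probab. Comput.} 26 (2017), 660--680. arXiv:1603.03254.

\bibitem{GL09} M.~Gathy and C.~Lef\`evre. From damage models to SIR epidemics and cascading failures. \emph{Adv. in Appl. Probab.} 41 (2009), 247--269.

\bibitem{HK08} R.~van der Hofstad and M.~Keane. An elementary proof of the hitting time theorem. \emph{Amer. Math. Monthly} 115 (2008), 753--756.

\bibitem{Lef06} C.~Lef\`evre. On the outcome of a cascading failure model. \emph{Probab. Engrg. Inform. Sci.} 20 (2006), 413--427.

\bibitem{LM01} M.~J.~Luczak and C.~McDiarmid. Bisecting sparse random graphs. \emph{Random Structures Algorithms} 18 (2001), 31--38.

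\bibitem{NP10} A.~Nachmias and Y.~Peres. The critical random graph, with martingales. \emph{Israel J. Math.} 176 (2010), 29--41.

\bibitem{SBZ16} F.~Sloothaak, S.~C.~Borst and A.~P.~Zwart. Robustness of power-law behavior in cascading failure models. arXiv:1604.03677, 2016.

\bibitem{SF23} F.~Sloothaak and L.~Federico. Failure behavior in a connected configuration model under a critical loading mechanism. arXiv:2307.07987, 2023.
\end{thebibliography}

\end{document}
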